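# A Dichotomy for Weighted First Order Model Counting with Minor-Closed Axioms

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted first-order model counting (WFOMC) for $\mathrm C^2$, the two-variable logic with counting, takes time polynomial in the domain size. This remains true when one relation is required to be, for example, a forest, a bipartite graph or an acyclic digraph. Kuang, Kuželka, Wang and Wang asked for a general criterion that tells when such an axiom makes the problem hard. We give a criterion that is exact for all minor-closed axioms. If a proper minor-closed class excludes a planar graph, then $\mathrm C^2$ with the corresponding axiom is domain-liftable. Otherwise there is a fixed $\mathrm C^2$ sentence whose unweighted model count under the axiom is $\#\mathsf P_1$-complete. In particular, the planarity axiom is hard. The dichotomy extends to all subgraph-closed, $\mathrm{MSO}_2$-definable classes that exclude a minor, with bounded treewidth as the dividing line. The tractable side follows from a recent algorithm of Zou et al. For the hard side, we recover a generating series of planar graphs from the model counts of any such axiom.

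## 1 Introduction

The *first-order model counting* problem (FOMC) asks how many structures on $\{1,\dots,n\}$ satisfy a fixed sentence. For instance, if $R$ is symmetric and irreflexive, the models of $\forall x\exists_{=3}y\,R(x,y)$ are the labeled cubic graphs. In the weighted version (WFOMC), each model contributes a product of weights. This version underlies exact inference in Markov logic networks.

A fragment of logic is *domain-liftable* if these counts can be computed in time polynomial in $n$. The two-variable fragment $\mathrm{FO}^2$ is domain-liftable [VdB11, VMD14], and so is its extension $\mathrm C^2$ by counting quantifiers [Kuž21]. With three variables the problem becomes $\#\mathsf P_1$-hard [BVGS15].

Much recent work extends $\mathrm C^2$ by an *axiom*, which requires the graph $G(R)$ of a distinguished relation to lie in a given class. Trees [vBK23], linear orders [TK23], forests, connected graphs and acyclic digraphs [MBS25] all preserve domain-liftability. Kuang, Kuželka, Wang and Wang [KKWW24] derived these cases and several others from graph polynomials. They closed by asking for a general criterion for hardness. Lower bounds have since been proved for particular extensions, such as two linear orders [KKK+25] and unary function symbols [Kuž26]. We study the question for whole families of axioms:

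> *Which property of a graph class decides whether it can be added to $\mathrm C^2$ as an axiom without losing domain-liftability?*

### 1.1 Our Contribution

For a graph class $\mathcal C$, let $\mathcal C(R)$ be the axiom $G(R)\in\mathcal C$. Call it *liftable* if $\mathrm C^2$ with cardinality constraints and this axiom is domain-liftable. Call it *hard* if $n\mapsto\mathsf{FOMC}(\Psi\wedge\mathcal C(R),n)$ is $\#\mathsf P_1$-hard for some fixed $\mathrm C^2$ sentence $\Psi$. Hardness thus uses neither weights nor cardinality constraints.

**Theorem 1.1.** *Let $\mathcal C$ be a minor-closed class other than the class of all graphs. If some planar graph is not in $\mathcal C$, then $\mathcal C(R)$ is liftable. Otherwise $\mathcal C(R)$ is hard, and the hard counting function is $\#\mathsf P_1$-complete.*

**Theorem 1.2.** *Let $\mathcal C$ be an $\mathrm{MSO}_2$-definable class that is closed under subgraphs and excludes some minor. Then $\mathcal C(R)$ is liftable if $\mathcal C$ has bounded treewidth, and hard otherwise.*

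Both lower bounds follow from one criterion, which needs no definability assumption. Let $X^{(m)}$ be obtained from $X$ by replacing every edge with a path of length $m$. Let $\mathcal C_m$ be the class of graphs $X$ of maximum degree at most three with $X^{(m)}\in\mathcal C$.

**Theorem 1.3.** *Suppose that for some $m\ge1$ the class $\mathcal C_m$ is closed under topological minors, contains every planar graph of maximum degree at most three, and misses some graph of maximum degree at most three. Then $\mathcal C(R)$ is hard.*

Table 1 lists some consequences. Labeled planar graphs can be counted in polynomial time [BGK07], so the hardness of planarity comes from combining the axiom with a sentence.

**Table 1.** Some axioms classified in this paper.

| $G(R)$ is | Status | Shown in | Earlier work |
|---|---|---|---|
| a forest | liftable | Theorem 1.1 | [MBS25] |
| outerplanar, or of treewidth at most $k$ | liftable | Theorem 1.1 | follows from [ZWC+26] |
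| planar | hard | Theorem 1.1 | new |
| embeddable in a fixed surface | hard | Theorem 1.1 | new |
| $K_t$-minor-free, $t\ge5$ | hard | Theorem 1.1 | new |
| of crossing number at most $k$ | hard | Corollary 6.3 | new |
| a string graph | hard | Corollary 6.3 | new |

The main difficulty is that the input is only a number. We cannot supply a grid, and we must account for every model. A $\mathrm C^2$ sentence cannot prevent extra pieces from being spliced in behind small edge cuts. Moreover, the axiom may accept some non-planar pieces and reject others.

The proof has three steps. Section 3 shows that a linear combination of tests of the axiom recognizes a family of pieces with good closure properties. Section 4 removes these pieces by inverting a power series, which leaves a series of planar graphs that does not depend on $\mathcal C$. Section 5 shows that this series counts tilings. Section 6 eliminates the cardinality constraints and derives the theorems.

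### 1.2 Related Work

Zou, Wang, Chang, Wang and Kuželka [ZWC+26] count weighted colored graphs of bounded treewidth with any $\mathrm{MSO}_2$ property in polynomial time. Our tractable cases are a short consequence of their theorem. Our contribution is the matching lower bound. Its starting point is the hard tiling problem of [KKK+25], which builds on [BVGS15].

Dawar and Kopczyński [DK17, Kop19] simulate computations on planar models of first-order sentences in order to study spectra. Their sentences are not limited to two variables. Treewidth is also a known boundary when a graph is *given* as input [MM03, ABS16]. Those reductions choose the instance, which we cannot do.

Extracting highly connected cores by substitution of series is classical. It appears in Tutte's enumeration of maps [Tut63] and in the skeleton expansion of field theory [Dys49]. The parity argument in Section 3 is in the spirit of the fixed-point method for evasiveness [KSS84].

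## 2 Preliminaries

### 2.1 Mathematical Notations

We write $[n]=\{1,\dots,n\}$. For a vector $\mathbf c$, the sum of its entries is $|\mathbf c|$. Unit vectors are denoted by $\mathbf e_i$, and the indicator vector of a set $W$ by $\mathbf 1_W$.

Graphs are finite and simple. Multigraphs may have loops and parallel edges. *Subcubic* means of maximum degree at most three. A multigraph $Y$ is a *topological minor* of $X$ if $X$ has a subgraph that is a subdivision of $Y$. We say that $Y$ *embeds* in $X$ if it is a topological minor of some subdivision of $X$. A subcubic graph is a minor of a graph exactly when it is a topological minor of it. Every graph is a minor of a subcubic graph.

### 2.2 Weighted First Order Model Counting

Sentences are relational. The logic $\mathrm C^2$ has two variables and the quantifiers $\exists_{=k},\exists_{\le k},\exists_{\ge k}$. Each predicate has two rational weights, one for its true ground atoms and one for its false ground atoms. The weight of a model is the product over all ground atoms. $\mathsf{WFOMC}$ sums these weights over the models with domain $[n]$, and $\mathsf{FOMC}$ is the case of unit weights. A *cardinality constraint* compares the number of true atoms of a predicate with a number given in the input.

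The sentence is fixed and $n$ is written in unary. The class $\#\mathsf P_1$ consists of the $\#\mathsf P$ functions with unary input [Val79]. Hardness refers to polynomial-time Turing reductions. We use the following hard problem.

**Fact 2.1** ([KKK+25, Section 3.1]). *There are a finite set $\Theta$ of tiles, relations $H,V\subseteq\Theta^2$ and tiles $\theta_1,\dots,\theta_4$ for which the following is $\#\mathsf P_1$-hard. Given $a,b\ge1$ in unary, put $N=a+b+1$. Compute the number $\mathsf{til}(a,b)$ of maps $\{0,\dots,N\}^2\to\Theta$ with first row $\theta_1\theta_2\theta_3^a\theta_4^b$, horizontally consecutive tiles in $H$, and vertically consecutive tiles in $V$.*

### 2.3 Axioms

Graph classes are closed under isomorphism. The axiom $\mathcal C(R)$ says that $R$ is symmetric and irreflexive and that its graph, on the whole domain, belongs to $\mathcal C$. It places no restriction on other predicates. $\mathrm{MSO}_2$ is monadic second-order logic with quantification over vertex sets and edge sets.

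**Fact 2.2** ([ZWC+26, Theorem 2.2]). *Fix an $\mathrm{MSO}_2$-definable class of bounded treewidth and a finite set of colors. Give vertices and edges nonnegative rational weights that depend only on the colors involved. The total weight of the colored graphs on $[n]$ in the class is computable in time polynomial in $n$ and the bit length of the weights.*

### 2.4 Graph Minors

**Fact 2.3** ([RS86, RS95, RS04]). *A minor-closed class has finitely many minimal excluded minors. It is $\mathrm{MSO}_2$-definable and recognizable in polynomial time. It has bounded treewidth if and only if it misses a planar graph.*

If $X$ and $Y$ each have $k$ numbered vertices, called *terminals*, then $X\oplus Y$ is obtained from their disjoint union by identifying equally numbered terminals.

**Fact 2.4** ([Cou90]). *Let $\mathcal C$ be $\mathrm{MSO}_2$-definable. Among graphs with $k$ pairwise non-adjacent terminals, call $X$ and $X'$ equivalent if $X\oplus Y\in\mathcal C\Leftrightarrow X'\oplus Y\in\mathcal C$ for all $Y$. There are finitely many equivalence classes.*

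Apply this to paths with their ends as terminals. Two paths of different lengths are equivalent, and they stay equivalent when both are extended. Hence there is $p\ge4$ such that the paths of lengths $j$ and $j+p$ are equivalent for all $j\ge p-2$. We call $p$ a *period* of $\mathcal C$. For any multigraph, the subdivisions in which every edge has length divisible by $p$ are either all in $\mathcal C$ or all outside it.

**Fact 2.5** ([Tho88, Proposition 3.2], with [RS86]). *For every planar subcubic graph $X$ and every $p$, each graph of sufficiently large treewidth contains a subdivision of $X$ in which every edge has length divisible by $p$.*

**Fact 2.6** (Two Paths Theorem [Sey80], in the form of [RST93, (2.4)]). *A graph with four terminals satisfies at least one of the following.*

1. *It has disjoint paths joining terminal 1 to 3 and terminal 2 to 4.*
2. *Some set of at least two non-terminal vertices has at most three neighbors outside itself.*
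3. *It can be drawn without crossings in a disc, with the terminals on the boundary in cyclic order.*

We call it *planar in the disc* in the third case.

## 3 Free Patches

From here to the end of Section 6.1, we fix $\mathcal C$ and $m$ as in Theorem 1.3.

### 3.1 Definition

A *patch* is a subcubic multigraph with four terminals, each of degree at most one. Embeddings of patches must respect the numbered terminals. The *mirror image* $\overline X$ of a patch $X$ exchanges the numbers 2 and 4. The *cross* is the patch consisting of the two edges 13 and 24.

**Lemma 3.1.** *There is $\ell\ge3$ such that the class $\mathcal D$ of subcubic multigraphs $X$ with $X^{(\ell)}\in\mathcal C$ has these properties.*

1. *Every subcubic multigraph that embeds in a member of $\mathcal D$ is in $\mathcal D$.*
2. *$\mathcal D$ contains all planar subcubic multigraphs, but not all subcubic multigraphs.*
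3. *Say that patches $X,X'$ have the same type if $X\oplus Y\in\mathcal D\Leftrightarrow X'\oplus Y\in\mathcal D$ for all patches $Y$. Then the set $T$ of types is finite.*

*Proof.* The class $\mathcal C_m$ consists of the subcubic members of its own minor closure. It is therefore $\mathrm{MSO}_2$-definable by Fact 2.3. Let $p$ be a period of $\mathcal C_m$ and put $\ell=mp$. Then $X\in\mathcal D$ if and only if $X^{(p)}\in\mathcal C_m$.

Membership in $\mathcal D$ passes to subgraphs. It is unaffected by subdivision because $p$ is a period. This proves (1). If $X$ is planar, so is $X^{(p)}$. If a subcubic graph $X$ is not in $\mathcal C_m$, neither is $X^{(p)}$. This proves (2). Part (3) is Fact 2.4 applied to the graphs $X^{(p)}$. ∎

Taking mirror images induces an involution on $T$, since $\overline X\oplus Y\cong X\oplus\overline Y$.

**Definition 3.2.** A *layout* is a subcubic multigraph drawn without crossings on an oriented sphere, together with finitely many disjoint closed discs, called *holes*. Each hole meets the drawing in exactly four vertices. These lie on its boundary, have degree at most one, and are numbered clockwise. To *fill* a hole with a patch, we identify these vertices with the terminals of the patch.

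For $\mathbf c\in\mathbb N^T$, put $f(\mathbf c)=1$ if every layout whose holes are filled with exactly $c_\tau$ patches of each type $\tau$ lies in $\mathcal D$. Otherwise put $f(\mathbf c)=0$.

Whether a filled layout is in $\mathcal D$ depends only on the layout and the types placed in its holes. We have $f(\mathbf 0)=1$. The function $f$ is non-increasing, because extra holes can be added inside a face. It is invariant under the mirror involution, because the sphere can be reflected.

### 3.2 Testing Patches with the Axiom

**Lemma 3.3.** *For every $\mathbf d\in\mathbb N^T$ there is a patch $F_{\mathbf d}$ such that, for every patch $X$ of type $\tau$,*
$$F_{\mathbf d}\oplus X\in\mathcal D\iff f(\mathbf d+\mathbf e_\tau)=1 .$$
*The same holds after adding any number of isolated vertices to $F_{\mathbf d}\oplus X$.*

*Proof.* Fix $|\mathbf d|+1$ holes with their numbered points. Assign types to the first $|\mathbf d|$ holes according to $\mathbf d$.

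For each $\tau$ with $f(\mathbf d+\mathbf e_\tau)=0$, choose a layout $L_\tau$ that witnesses this. After an orientation-preserving homeomorphism, $L_\tau$ has the fixed holes, with the assigned types and with $\tau$ in the last hole. Perturb these drawings so that they meet only at the numbered points and at finitely many crossings of two edges.

Take the union of the drawings and the numbered points. Replace each crossing and each numbered point by a small subcubic tree joining its incident edges, keeping a numbered point as a leaf. This gives a layout $L$. Each $L_\tau$ passes through a crossing at most once and uses at most one edge at each numbered point. So it embeds in $L$ with the holes fixed.

Let $F_{\mathbf d}$ be $L$ with its first $|\mathbf d|$ holes filled as assigned. If $f(\mathbf d+\mathbf e_\tau)=1$, then $F_{\mathbf d}\oplus X\in\mathcal D$ by the definition of $f$. Otherwise a filling of $L_\tau$ that is outside $\mathcal D$ embeds in $F_{\mathbf d}\oplus X$. Both arguments apply equally with extra isolated vertices. ∎

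A single test of this kind may accept a patch and reject its mirror image. This would obstruct Section 4, because a sentence cannot see the orientation of a drawing. A linear combination of tests removes the asymmetry.

**Proposition 3.4.** *There is a family of patches, called* free*, and there are rationals $\alpha_{\mathbf d}$, only finitely many nonzero, such that*
$$\mathbb 1[X\text{ is free}]=\sum_{\mathbf d}\alpha_{\mathbf d}\,\mathbb 1[F_{\mathbf d}\oplus X\in\mathcal D].\tag{1}$$
*The family has the following properties.*

- **(F1)** *A patch that embeds in a free patch is free.*
- **(F2)** *Take a layout drawn in a disc, with four terminals of degree at most one on the boundary in cyclic order. Filling its holes with free patches gives a free patch.*
- **(F3)** *If a free patch has an isolated terminal, then every renumbering of its terminals is free.*
- **(F4)** *The cross is not free.*

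*Proof.* By Dickson's lemma, the zero set of $f$ has finitely many minimal elements. So there is $k\ge1$ such that $f(\mathbf c)$ depends only on the values $\min(c_\tau,k)$. Let $U\subseteq T$ be maximal among the mirror-invariant sets with $f(k\mathbf 1_U)=1$. Call a patch free if its type is in $U$. Define
$$g(\mathbf c)=\sum_{W\subseteq T\setminus U}(-1)^{|W|}f(\mathbf c+k\mathbf 1_{U\cup W}).$$

The mirror involution acts on the sets $W$ with $f(k\mathbf 1_{U\cup W})=1$. By maximality of $U$, its only fixed point is $W=\emptyset$. Hence $g(\mathbf 0)$ is odd, and in particular nonzero.

The value $g(\mathbf c)$ does not depend on the coordinates in $U$. It is zero if $c_\tau\ge k$ for some $\tau\notin U$, since the terms for $W$ and $W\cup\{\tau\}$ then cancel. Thus there is a maximal vector $\mathbf c^\circ$ supported on $T\setminus U$ with $g(\mathbf c^\circ)\ne0$. For this vector,
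$$g(\mathbf c^\circ+\mathbf e_\tau)/g(\mathbf c^\circ)=\mathbb 1[\tau\in U].$$
Expanding the numerator and applying Lemma 3.3 gives (1).

By maximality of $U$, a patch $X$ is free if and only if every layout filled with free patches and copies of $X$ and $\overline X$ is in $\mathcal D$. Together with Lemma 3.1(1), this gives (F1). It also gives (F2). Indeed, inserting the disc or its reflection into a hole produces another layout, whose new holes contain free patches or their mirror images.

For (F3), note that three points have only two cyclic orders. Place the patch or its mirror image in a hole inside a disc. With the right choice, its three other terminals can be joined to any prescribed three boundary terminals by disjoint arcs. Now apply (F2) and (F1).

Finally, every subcubic multigraph has a subdivision that is a layout filled with crosses: draw it and put a hole around each crossing. So (F4) follows from Lemma 3.1(2). ∎

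## 4 The Planar Skeleton Series

We now define a series that does not depend on $\mathcal C$, and show that model counts under $\mathcal C(R)$ determine it.

### 4.1 Definition

A *diagram* is a bipartite multigraph with black and white nodes. It has at most four numbered terminals of degree one, whose edges are its *legs*. All other nodes are *inner vertices* of degree three. The three edge ends at each inner vertex are numbered and called *ports*.

The *signature* lists the colors of the terminals. We use the signatures
$$\emptyset,\quad bw,\quad www,\quad bbb,\quad wwbb.$$
A diagram with $k$ terminals is a *$k$-diagram*. A single edge is a 2-diagram. Adding isolated terminals turns a diagram into a patch, so we may ask whether it is free.

A diagram is *rooted* if every component contains a terminal. A rooted diagram has no nontrivial automorphism preserving terminals and ports.

For a set $A$ of inner vertices, let $\delta(A)$ be the number of edges with exactly one end in $A$. The number of these ends that are black, minus the number that are white, is divisible by three. Therefore:

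- $\delta(A)\neq1$;
- if $\delta(A)=2$, the two ends have different colors;
- if $\delta(A)=3$, the three ends have the same color.

In a rooted diagram, every nonempty $A$ has $\delta(A)\ge2$, and it is connected if $\delta(A)\le3$. Rooted 2-diagrams and 3-diagrams are connected.

A rooted diagram is *reduced* if $\delta(A)\ge3$ for all nonempty $A$. It is a *skeleton* if $\delta(A)\ge4$ whenever $|A|\ge2$. A skeleton with three legs has a single inner vertex.

Fix a finite set $Q$ of labels. Introduce a variable $x_{\kappa,\mu}$ for each color $\kappa$ and each three-element multiset $\mu$ of labels. For a $k$-diagram $X$ and $\mathbf q\in Q^k$, put
$$w_X(\mathbf q;x)=\sum_\lambda\ \prod_{v\text{ inner}}x_{\kappa(v),\lambda(v)}.$$
Here $\lambda$ ranges over the edge labelings that give leg $i$ the label $q_i$. The color of $v$ is $\kappa(v)$, and $\lambda(v)$ is the multiset of labels at $v$.

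**Definition 4.1.** The *planar skeleton series* is $K(\mathbf q;x)=\sum_Sw_S(\mathbf q;x)$. The sum is over the isomorphism classes of skeletons of signature $wwbb$ that are planar in the disc.

### 4.2 Decomposition

Call a 3-diagram *proper* if it is obtained from a reduced 3-diagram by replacing the edges other than its legs with rooted 2-diagrams. All replacements respect colors. When a vertex is replaced by a 3-diagram, port $i$ corresponds to leg $i$.

**Lemma 4.2.** *Every rooted diagram $X$ with three or four legs is obtained from a skeleton $S$ by replacing each edge with a rooted 2-diagram and each inner vertex with a proper 3-diagram. The skeleton and these* pieces *are unique, up to renumbering the ports of $S$ together with the corresponding legs.*

*Proof.* We use the inequality $\delta(A\cup B)+\delta(A\cap B)\le\delta(A)+\delta(B)$.

*Cuts of size two.* If two sets with $\delta=2$ intersect or are joined by an edge, their union has $\delta=2$. So the maximal such sets are disjoint and non-adjacent. Replace each of them by an edge. The resulting diagram $X'$ is reduced, because a set with $\delta=2$ in $X'$ would lift to one in $X$ that lies in none of the maximal sets.

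Conversely, suppose $X$ is obtained from a reduced $X'$ by replacing edges with rooted 2-diagrams. These are connected, so $\delta_X(A)\ge\delta_{X'}(A\cap V(X'))$. A set with $\delta_X(A)=2$ therefore avoids $V(X')$. Being connected, it lies in a single inserted diagram. Hence $X$ determines $X'$ and the inserted diagrams.

*Cuts of size three.* In $X'$, two intersecting sets with $\delta=3$ have a union with $\delta=3$. So the maximal such sets partition the inner vertices. Each forms a reduced 3-diagram, and contracting them gives a skeleton $S$.

Conversely, replace the inner vertices $v$ of a skeleton by reduced 3-diagrams with inner vertex sets $J_v$. If $A$ meets $J_v$, then
$$\delta(A\cup J_v)\le\delta(A)+3-\delta(A\cap J_v)\le\delta(A).$$
Thus $\delta(A)$ is at least the value of $\delta$ in $S$ on $\{v:A\cap J_v\ne\emptyset\}$. The result is therefore reduced, and the $J_v$ are exactly its maximal sets with $\delta=3$.

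Finally, group each $J_v$ with the 2-diagrams inserted on its internal edges. This gives the proper 3-diagrams in the statement. ∎

**Lemma 4.3.**

1. *A diagram is free if and only if its rooted part is free and the union of its remaining components is free.*
2. *In Lemma 4.2, $X$ is free if and only if $S$ is planar in the disc and all pieces are free.*

*Proof.* Part (1) follows from (F1) and (F2). For the "if" direction of (2), put a hole at each inner vertex and on each edge of a drawing of $S$, and apply (F1)–(F3).

Now suppose $X$ is free. By Menger's theorem, each inner vertex $v$ of $S$ has three edge-disjoint paths to the terminals. Since $S$ is subcubic, they meet only in $v$. Likewise, the midpoint of each edge has two paths to the terminals that are otherwise disjoint. All pieces are connected, so these paths can be routed through the pieces of $X$. Thus every piece embeds in $X$ after renumbering its terminals. It is free by (F1) and (F3).

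If $S$ has three legs, it is planar in the disc. Otherwise apply Fact 2.6 to $S$. In the first case the two paths lift to $X$, contradicting (F1) and (F4). In the second case, enlarge the set by those neighbors that send at least two edges into it. These neighbors are inner vertices, and the enlarged set has $\delta\le3$. This is impossible in a skeleton. So $S$ is planar in the disc. ∎

### 4.3 Calculation from Model Counts

For each signature $\beta$ define
$$Z_\beta(\mathbf q)=\sum_{n\ge0}\frac1{n!}\sum_Xw_X(\mathbf q;x),\qquad G_\beta(\mathbf q)=\sum_{Y}w_Y(\mathbf q;x).$$
Here $X$ ranges over the free diagrams of signature $\beta$ with inner vertex set $[n]$. The diagram $Y$ ranges over the isomorphism classes of free rooted diagrams of signature $\beta$. Rooted diagrams have no nontrivial automorphisms, so Lemma 4.3(1) gives
$$Z_\beta=G_\beta\cdot Z_\emptyset.\tag{2}$$
The constant term of $Z_\emptyset$ is 1.

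**Lemma 4.4.** *There is a $\mathrm C^2$ sentence $\Phi$ over $R$ and unary predicates $M_1,\dots,M_r$ with the following properties.*

1. *In every model, the $M_i$ partition the domain and $G(R)$ has the form $(F_{\mathbf d}\oplus X)^{(\ell)}$.*
2. *Let $\mathsf{cnt}(\mathbf c)$ be the number of models of $\Phi\wedge\mathcal C(R)$ on $[|\mathbf c|]$ with $|M_i|=c_i$ for all $i$. Given an oracle for $\mathsf{cnt}$ with unary arguments, all $Z_\beta(\mathbf q)$ can be computed up to degree $n$ in time polynomial in $n$.*

*Proof.* Fix $\beta$, $\mathbf q$ and $\mathbf d$ with $\alpha_{\mathbf d}\neq0$. For an edge-labeled diagram $X$ with this signature and these leg labels, mark the vertices of $(F_{\mathbf d}\oplus X)^{(\ell)}$ as follows.

- Each vertex of the fixed graph $F_{\mathbf d}^{(\ell)}$ has a mark of its own.
- An inner vertex of $X$ is marked with its color and the label at each port.
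- A vertex subdividing an edge of $X$ is marked with the label of that edge, its distance from the black end, and the port or terminal at each end.

These marked graphs are characterized by two kinds of conditions. Each mark of the first kind occurs exactly once. A vertex with a given mark has exactly one neighbor in each of at most three specified disjoint sets of marks, and no other neighbors. Both are expressible in $\mathrm C^2$.

If $X$ has $n$ inner vertices, the domain size $n'$ is determined by $n$ and is $O(n+1)$. Count pairs consisting of a model and a numbering of its inner vertices. This shows that the number of models is $n'!/n!$ times the number of edge-labeled diagrams with inner vertex set $[n]$. The same holds when the numbers of marks are prescribed.

The axiom selects the diagrams with $F_{\mathbf d}\oplus X\in\mathcal D$. Let $\Phi$ be the disjunction of these sentences over all $\beta,\mathbf q,\mathbf d$, using disjoint sets of marks. By (1), each coefficient of $Z_\beta(\mathbf q)$ is an explicit rational combination of polynomially many values of $\mathsf{cnt}$. ∎

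**Proposition 4.5.** *Given an oracle for $\mathsf{cnt}$, the series $K(\mathbf q;x)$ can be computed up to degree $n$ in time polynomial in $n$.*

*Proof.* By (2) and Lemma 4.4, we can compute the series $G_\beta$. Regard $P=G_{bw}$ as a $Q\times Q$ matrix, with rows indexed by the label at the black terminal. Its constant term is the identity matrix, so $P$ is invertible.

For a color $\kappa$, put
$$\Gamma_\kappa(\mathbf q)=\frac16\sum_Jw_J(\mathbf q;x).$$
Here $J$ ranges over the isomorphism classes of free proper 3-diagrams whose terminals have the color opposite to $\kappa$. By (F3), this is symmetric in $q_1,q_2,q_3$. There are six such diagrams with one inner vertex. Hence $\Gamma_\kappa(\mathbf q)$ equals $x_{\kappa,\{q_1,q_2,q_3\}}$ plus terms of higher degree.

For three or four legs, Lemmas 4.2 and 4.3 give
$$G_\beta(\mathbf q)=\sum_S\sum_\lambda\ \prod_{v\text{ inner}}\Gamma_{\kappa(v)}(\lambda(v))\prod_{e}P\big(\lambda(e_b),\lambda(e_w)\big).\tag{3}$$
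The outer sum is over the isomorphism classes of skeletons of signature $\beta$ that are planar in the disc. Now $\lambda$ labels the black end $e_b$ and the white end $e_w$ of each edge separately, and gives the ends at the terminals the labels $\mathbf q$. The factor $1/6$ in $\Gamma_\kappa$ accounts for the port numberings of $S$.

For three legs, (3) reads
$$G_{www}(\mathbf q)=6\sum_{\mathbf q'}\Gamma_b(\mathbf q')\prod_{i=1}^3P(q_i',q_i),\qquad G_{bbb}(\mathbf q)=6\sum_{\mathbf q'}\Gamma_w(\mathbf q')\prod_{i=1}^3P(q_i,q_i').$$
Define $y_b=G_{www}/6$ and $y_w=\Gamma_w$. We already know $y_b$, and we obtain $y_w$ from the second identity by inverting $P$. Both are symmetric in their three labels, so they define one series $y_{\kappa,\mu}(x)$ for each variable. Moreover $y(x)=x+h(x)$, where $h$ has order at least two.

For four legs, absorb the factor $P$ of each edge into its black end. This turns $\Gamma_b$ into $y_b$ at every black inner vertex. Only the factors at the two black terminals remain:
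$$G_{wwbb}(\mathbf q)=\sum_{q_3',q_4'}P(q_3,q_3')\,P(q_4,q_4')\,K\big(q_1,q_2,q_3',q_4';\,y(x)\big).$$
Inverting $P$ gives $K(\mathbf q;y(x))$. Substituting the compositional inverse of $y$ then gives $K$.

The number of variables is fixed, so the truncated series have polynomially many terms. The inverse of $y$ is obtained by $n$ iterations of $x\leftarrow y-h(x)$. The coefficients of $h$ lie in $\frac16\mathbb Z$ and have polynomial bit length. Expanding the iteration over plane trees writes each resulting coefficient of degree at most $n$ as a sum of $2^{O(n)}$ products of at most $n$ of them. So all numbers have polynomial bit length. ∎

## 5 Counting Tilings with the Skeleton Series

**Proposition 5.1.** *There are a finite set $Q$ and $\mathbf q^*\in Q^4$ such that computing $K(\mathbf q^*;x)$ up to degree $n$, with $n$ in unary, is $\#\mathsf P_1$-hard.*

We reduce from Fact 2.1. The tiling is placed on the top of a cube, so that Euler's formula applies to a closed surface. Fix $a,b\ge1$ and $N=a+b+1$.

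### 5.1 Box Graphs

A *state* consists of a *position* $\sigma\in\{0,*,1\}^3\setminus\{(*,*,*)\}$ and a *residue* $\rho\in\mathbb Z_5^3$. If $\sigma_3=1$, it also contains a tile. If moreover $\sigma_2=0$, it contains an *index* $j\in[4]$, and its tile is $\theta_j$.

A *box graph* is a finite multigraph with a state at each vertex, in which every edge is a directed *$i$-arc* for some $i\in[3]$. It must satisfy the following conditions.

- **(B1)** Along an $i$-arc, $\rho$ increases by $\mathbf e_i$, and $\sigma_j$ is unchanged for $j\ne i$. A vertex with position $(0,0,0)$ has residue $\mathbf 0$.
- **(B2)** A vertex has no $i$-arcs if $\sigma_j=*$ for both $j\ne i$. Otherwise it has one outgoing $i$-arc if $\sigma_i\ne1$, one incoming $i$-arc if $\sigma_i\ne0$, and no further $i$-arcs.
- **(B3)** Tiles satisfy $H$ along 1-arcs and $V$ along 2-arcs. Pairs of indices along 1-arcs belong to $\{(1,2),(2,3),(3,3),(3,4),(4,4)\}$. The index at position $(0,0,1)$ is 1.
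- **(B4)** Each of the eight *corner* positions in $\{0,1\}^3$ occurs once. Each of $(*,0,0)$, $(0,*,0)$, $(0,0,*)$ occurs $N-1$ times. Index 3 occurs $a$ times, and there are $6N^2+2$ vertices.

The intended example consists of the lattice points and unit segments on the boundary of $[0,N]^3$. The position records whether each coordinate is $0$, intermediate or $N$. The residue is the point modulo 5. The top carries a tiling counted by $\mathsf{til}(a,b)$. We call this a *tiled cube*.

**Lemma 5.2.** *Every connected planar box graph is isomorphic to exactly one tiled cube.*

*Proof.* Let $B$ be such a graph with $\nu$ vertices, and fix any plane drawing. By (B2), the eight corners have degree three and all other vertices have degree four. So $B$ has $2\nu-4$ edges and $\nu-2$ faces. The average face length is exactly four.

A facial walk never immediately reverses an edge. By (B2), it therefore has no consecutive steps $\pm\mathbf e_i,\mp\mathbf e_i$. Its steps sum to zero modulo 5. Hence it has length at least four, and if the length is four, its steps are
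$$\pm\mathbf e_i,\quad\pm\mathbf e_j,\quad\mp\mathbf e_i,\quad\mp\mathbf e_j\qquad(i\ne j),$$
where the signs for $i$ and $j$ are chosen independently. All faces must therefore have this form. In particular, two $i$-arcs are never consecutive around a vertex.

Let $s_i(u)$ be the end of the outgoing $i$-arc at $u$. A *facet* is the set of vertices with a fixed value $\sigma_l\in\{0,1\}$. Let $i,j$ be its other two directions. On the facet, $s_i$ is defined exactly when $\sigma_i\ne1$, and likewise for $s_j$.

Suppose both are defined at $u$. We claim that these two arcs are consecutive around $u$. This is clear at a corner. Otherwise we may assume $\sigma_i(u)=*$. The two $i$-arcs at $u$ are then opposite, so each is consecutive to both other edges. The face between the two outgoing arcs now shows that
$$s_js_i(u)=s_is_j(u).$$

Let $o$ be the corner of the facet with $\sigma_i=\sigma_j=0$. The map $s_i$ is injective and $o$ has no incoming $i$-arc. So iterating $s_i$ from $o$ reaches another corner after finitely many steps. The same holds for $s_j$. By commutation and induction on $\eta$, the map $(\xi,\eta)\mapsto s_i^\xi s_j^\eta(o)$ is defined on the rectangle with these side lengths. It preserves positions and arcs.

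Each side of such a rectangle maps onto the maximal path of arcs of one direction that starts at a corner. Corners are determined by their positions, and opposite sides of a rectangle have equal lengths. The six rectangles therefore fit together. They give a map from the surface of a box $[0,n_1]\times[0,n_2]\times[0,n_3]$ to $B$ that preserves positions and arcs.

By (B2), this map is bijective on the edges at each vertex. It is thus a covering of the connected graph $B$. A corner has only one preimage, so the map is an isomorphism.

Now (B4) gives $n_1=n_2=n_3=N$, and (B1) determines the residues. Conditions (B3) and (B4) say that the top carries a tiling counted by $\mathsf{til}(a,b)$. The corners and arcs determine all coordinates, so this tiling is unique. ∎

### 5.2 From Box Graphs to Skeletons

We give each edge of a box graph a second direction, its *flow*. Consider an $i$-arc, and let $j,k$ be the other coordinates.

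- If $\sigma_j,\sigma_k\in\{0,1\}$, the flow follows the arc when $\sigma_j+\sigma_k$ is even, and opposes it otherwise.
- If $\sigma_k=*$, use the direction that runs counterclockwise around the $k$-th axis on the cube.

These rules depend only on $i$ and the positions. At each corner, all three edges flow out or all three flow in. Every other vertex has two edges flowing in and two flowing out. On the cube, the two incoming edges are consecutive.

Split each vertex of degree four into a white node with its incoming edges and a black node with its outgoing edges. Join the two nodes by a new edge, their *link*. Color the corners black if their edges flow out, and white otherwise. The resulting *split graph* is cubic and bipartite. For a tiled cube, it is planar.

**Lemma 5.3.** *In the split graph of a tiled cube, every edge cut with at least two nodes on each side has at least four edges.*

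*Proof.* The vertices of the plane dual are the unit squares on the cube. Two squares are adjacent if they share a side, or if they meet only at a vertex and its link separates them. Two distinct squares meet in at most one side. Hence the dual is simple.

Three pairwise adjacent squares intersect pairwise. They are axis-parallel boxes, so they have a common lattice point $u$. All three adjacencies then come from edges at $u$ or from the link of $u$. These adjacencies among the squares around $u$ form a triangle, or a four-cycle with one chord. So every triangle of the dual surrounds a single node. The claim follows because minimal edge cuts correspond to cycles of the dual. ∎

*Proof of Proposition 5.1.* Let $Q$ be the set of pairs of states. Label each edge of a split graph by the states at its black and white ends. The residues distinguish links from arcs and determine the direction of each arc.

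Conditions (B1)–(B3) and the splitting rule now specify which pairs $(\kappa,\mu)$ may occur at a node. Conversely, if all nodes of a labeled cubic bipartite graph are of these kinds, then contracting its links gives a multigraph satisfying (B1)–(B3). Condition (B4) constrains only the numbers of nodes of each kind.

In the split graph of a tiled cube, delete the two nodes of the point $(1,0,0)$. Put terminals at the ends of its four remaining edges, numbered in cyclic order with the white ends first. Since $N\ge3$, the four leg labels do not depend on $N$ or on the tiling. Call them $\mathbf q^*$. With any port numbering, the result is planar in the disc, and it is a skeleton by Lemma 5.3. It has $12N^2-6$ inner vertices.

Call a monomial *admissible* if it uses only allowed pairs $(\kappa,\mu)$ and satisfies (B4) once the deleted vertex is included. Consider a labeled skeleton contributing an admissible monomial to $K(\mathbf q^*;x)$. Restore the two deleted nodes outside the disc and contract all links. This gives a connected planar box graph, which is a tiled cube by Lemma 5.2.

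The labels $\mathbf q^*$ identify the restored vertex as the end of the 1-arc leaving the corner $(0,0,0)$. They are distinct, so they also determine the numbering of the terminals. Thus, apart from ports, these labeled skeletons correspond bijectively to the tilings.

The three labels at each node are distinct, so different port numberings give non-isomorphic labeled diagrams. The coefficients of the admissible monomials therefore sum to
$$6^{\,12N^2-6}\cdot\mathsf{til}(a,b).$$
There are polynomially many such monomials, all of degree $12N^2-6$. Fact 2.1 completes the proof. ∎

## 6 Applications to Axioms

### 6.1 The Hardness Criterion

Take $Q$ from Proposition 5.1 and $\Phi$ from Lemma 4.4. Propositions 4.5 and 5.1 show that $\mathsf{cnt}$ is $\#\mathsf P_1$-hard. The next lemma therefore proves Theorem 1.3.

**Lemma 6.1.** *There is a $\mathrm C^2$ sentence $\Psi$ such that $\mathsf{cnt}$ reduces in polynomial time to $n\mapsto\mathsf{FOMC}(\Psi\wedge\mathcal C(R),n)$.*

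*Proof.* Add a mark $M_0$. Require its elements to be isolated in $G(R)$, and require $\Phi$ to hold on the other elements. By Lemma 3.3, these isolated vertices do not affect the axiom.

Choose distinct odd primes $\lambda_1,\dots,\lambda_r$ and a power $\lambda_0=2^s\ge2\max_{i\ge1}\lambda_i$. Add $s$ binary predicates, whose truth values encode an $s$-bit number at every pair $(x,y)$. Require this number to be less than $\lambda_i$ whenever $M_i(x)$ holds. Call the resulting sentence $\Psi$.

An element with mark $M_i$ contributes a factor $\lambda_i^n$. Hence
$$u(n):=\frac{\mathsf{FOMC}(\Psi\wedge\mathcal C(R),n)}{\lambda_0^{n^2}}=\sum_{\mathbf c}\mathsf{cnt}(\mathbf c)\binom n{|\mathbf c|}z_{\mathbf c}^{\,n},\qquad z_{\mathbf c}=\prod_{i=1}^r\Big(\frac{\lambda_i}{\lambda_0}\Big)^{c_i}.$$
The numbers $z_{\mathbf c}$ are distinct, and $\lambda_0^{-|\mathbf c|}\le z_{\mathbf c}\le2^{-|\mathbf c|}$.

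Suppose we want $\mathsf{cnt}(\mathbf c^*)$. Put $k=|\mathbf c^*|\ge1$ and $z=z_{\mathbf c^*}$. Let $I=\{\mathbf c:z_{\mathbf c}\ge z/2\}$. Every $\mathbf c\in I$ has $|\mathbf c|\le sk+1$, so we can list $I$ in polynomial time.

The graphs are subcubic. There is thus a constant $\gamma$ such that, for $n\ge2$,
$$\mathsf{cnt}(\mathbf c)\binom n{|\mathbf c|}\le n^{\gamma|\mathbf c|}\le z_{\mathbf c}^{-\gamma\log_2n}.$$
For $n$ above a constant, the terms outside $I$ consequently sum to at most
$$(n+1)^r(z/2)^{\,n-\gamma\log_2n}\le n^{O(k)}(z/2)^n.$$

Let $E$ be the shift operator, $(Eu)(n)=u(n+1)$, and put
$$D=(E-z)^k\prod_{\mathbf c\in I\setminus\{\mathbf c^*\}}(E-z_{\mathbf c})^{|\mathbf c|+1}.$$
This operator annihilates every term in $I$ except the desired one. It sends that term to $\eta z^n\,\mathsf{cnt}(\mathbf c^*)$, where
$$\eta=z^k\prod_{\mathbf c\in I\setminus\{\mathbf c^*\}}(z-z_{\mathbf c})^{|\mathbf c|+1}\ne0.$$

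The degree $\Delta$ of $D$ is polynomial in $k$, and the absolute values of its coefficients sum to at most $2^\Delta$. Each difference $z-z_{\mathbf c}$ above is a nonzero integer multiple of $\lambda_0^{-(sk+1)}$, so $1/|\eta|\le2^{\mathrm{poly}(k)}$. It follows that
$$\left|\frac{(Du)(n)}{\eta z^n}-\mathsf{cnt}(\mathbf c^*)\right|\le2^{\mathrm{poly}(k)}(n+\Delta)^{O(k)}2^{-n}.$$
For a sufficiently large polynomial $n=n(k)$, this is less than $1/2$. Querying $u(n),\dots,u(n+\Delta)$ and rounding gives $\mathsf{cnt}(\mathbf c^*)$. ∎

### 6.2 The Dichotomies

**Proposition 6.2.** *If $\mathcal C$ is $\mathrm{MSO}_2$-definable and has bounded treewidth, then $\mathcal C(R)$ is liftable.*

*Proof.* The standard reductions [VMD14, Kuž21] do not change $R$, so they remain valid with the axiom. They leave a sentence $\forall x\forall y\,\psi(x,y)$ with quantifier-free $\psi$, possibly with a fixed number of symbolic weights.

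Color the elements by their 1-types, that is, by the truth values of the atoms involving only that element. Let $w_i$ be the weight of color $i$, taken to be zero if it violates $\psi(x,x)$ or irreflexivity of $R$. For two elements of colors $i,j$, consider the assignments to their remaining atoms that satisfy $\psi$ in both directions. Let $r^+_{ij}$ be the total weight of those in which the pair is an edge of $G(R)$. Let $r^-_{ij}$ be the total weight of those in which it is a non-edge.

Let $C(\mathbf c,\mathbf m)$ count the colored graphs on $[n]$ in $\mathcal C$ with $c_i$ vertices of color $i$ and $m_{ij}$ edges between colors $i$ and $j$. The weighted model count is
$$\sum_{\mathbf c,\mathbf m}C(\mathbf c,\mathbf m)\prod_iw_i^{c_i}\prod_{i\le j}(r^+_{ij})^{m_{ij}}(r^-_{ij})^{\pi_{ij}-m_{ij}},$$
where $\pi_{ij}=c_ic_j$ for $i<j$ and $\pi_{ii}=\binom{c_i}2$.

The numbers $C(\mathbf c,\mathbf m)$ are the coefficients of a polynomial of degree $O(n^2)$ in a fixed number of variables. Fact 2.2 evaluates it at nonnegative integers, and interpolation recovers it in polynomial time. ∎

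*Proof of Theorem 1.1.* If $\mathcal C$ misses a planar graph, use Fact 2.3 and Proposition 6.2. Otherwise $\mathcal C_1$ is closed under topological minors and contains all planar subcubic graphs. It misses any subcubic graph that has an excluded minor of $\mathcal C$. So Theorem 1.3 applies. The counting function is in $\#\mathsf P_1$, since a machine can guess a structure and check both the sentence and the axiom in polynomial time. ∎

*Proof of Theorem 1.2.* The case of bounded treewidth is Proposition 6.2. Otherwise let $m$ be a period of $\mathcal C$.

Suppose $X\in\mathcal C_m$ contains a subdivision $Y'$ of a graph $Y$. Then $(Y')^{(m)}\in\mathcal C$ by closure under subgraphs, and $Y^{(m)}\in\mathcal C$ because $m$ is a period. So $\mathcal C_m$ is closed under topological minors. Fact 2.5 shows in the same way that it contains every planar subcubic graph. It misses any subcubic graph that has a minor excluded by $\mathcal C$. Theorem 1.3 applies. ∎

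### 6.3 Further Axioms

An *induced minor* is obtained by deleting vertices and contracting edges.

**Corollary 6.3.** *The axiom $\mathcal C(R)$ is hard in each of the following cases.*

1. *$\mathcal C$ consists of the graphs of crossing number at most $k$, for a fixed $k\ge0$.*
2. *$\mathcal C$ is closed under induced minors, contains all planar graphs, and is not the class of all graphs. String graphs are an example.*

*Proof.* For (1), use $m=1$. The crossing number does not increase under topological minors and is unbounded on subcubic graphs.

For (2), use $m=2$. If $Y$ is a topological minor of $X$, then $Y^{(2)}$ is an induced minor of $X^{(2)}$. Also, every minor of $X$ is an induced minor of $X^{(2)}$. So $\mathcal C_2$ satisfies the hypotheses of Theorem 1.3. ∎

**Remark 6.4.** Counting quantifiers can be eliminated in the presence of axioms [Kuž21, KKK+25]. Every hard axiom above therefore makes WFOMC $\#\mathsf P_1$-hard already for $\mathrm{FO}^2$, when the reduction may choose the weights.

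**Remark 6.5.** The excluded minor cannot be dropped from Theorem 1.2. Subcubic graphs and bipartite graphs have unbounded treewidth, but both give liftable axioms [Kuž21, KKWW24].

## 7 Conclusion

We proved a general hardness criterion for axioms in two-variable model counting and showed that it is exact for minor-closed classes. Unless $\#\mathsf P_1\subseteq\mathsf{FP}$, a proper minor-closed axiom preserves domain-liftability precisely when it excludes a planar graph. The reason is that model counts under any of the remaining axioms determine the same planar skeleton series, and that series is hard.

The criterion does not classify all axioms. It leaves open, for example, the classes that are closed under topological minors and contain all subcubic graphs. Our hard sentences are also large. It would be interesting to find a simple one for the planarity axiom.
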